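\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}{Conjecture}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\ip}[2]{\langle#1,#2\rangle}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Proof of a strong 1-2-3 conjecture for hypergraphs,\\ with equitable labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A labelling $f:E(H)\to\{1,\ldots,k\}$ of a hypergraph $H$ is \textit{strong} if the sums $S_v=\sum_{e\ni v}f(e)$ differ for any two vertices in a common edge, and \textit{equitable} if the frequencies of any two labels differ by at most one. Bennett, Dudek, Frieze and Helenius (2016) conjectured that every $r$-uniform hypergraph in which no two vertices lie in the same set of edges has a strong labelling with $k$ depending only on $r$. We prove this conjecture. Starting from a random permutation of the labels, we show that there is even an equitable strong labelling for every $k\geq k_0(r)$, where $k_0$ is a polynomial. If equitability is not required then $4r^3$ labels suffice. In particular, the equitable neighbour-sum-distinguishing index of graphs, introduced by Baudon et al.\ (2017), is bounded by an absolute constant.
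\end{abstract}

\section{Introduction}
Let $H$ be a hypergraph with $m$ edges, each containing at most $r$ vertices, and give every edge a label from $[k]:=\{1,\ldots,k\}$. Write $S_v$ for the total of the labels on the edges containing $v$. Two vertices are \textit{neighbours} if some edge contains both, and the labelling is a \textit{strong $k$-labelling} if $S_u\neq S_v$ for all neighbours $u,v$. Nothing can separate two vertices which lie in exactly the same edges, so we call $H$ \textit{nice} if no two neighbours do. A graph is nice precisely when it has no component $K_2$. The 1-2-3 conjecture of Karo\'nski, \L uczak and Thomason \cite{KLT} asserted that every nice graph has a strong $3$-labelling. The first constant bound was obtained by Addario-Berry, Dalal, McDiarmid, Reed and Thomason \cite{ADMRT}, Kalkowski, Karo\'nski and Pfender \cite{KKP10} later reached $5$, and the conjecture was finally proved by Keusch \cite{Keu}.

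Much less is known for hypergraphs. Kalkowski, Karo\'nski and Pfender \cite{KKP17} showed that $\max\{5,r+1\}$ labels are enough for the weaker requirement that no edge has the same sum at all its vertices. Bennett, Dudek, Frieze and Helenius \cite{BDFH} studied strong labellings. They showed that almost all $r$-uniform hypergraphs need at most two labels, but that there are nice ones for which $r^2-r$ labels are not enough. They conjectured that for each $r$ some finite number of labels suffices for all nice $r$-uniform hypergraphs. As far as we know, this has remained open for every $r\geq3$. One difficulty is that two vertices of large degree may share nearly all their edges, so that their sums cannot be adjusted separately.

A second line of work prescribes how often each label is used. A $k$-labelling is \textit{equitable} if the frequencies of any two labels in $[k]$ differ by at most one. Baudon, Pil\'sniak, Przyby\l o, Senhaji, Sopena and Wo\'zniak \cite{BPPSSW} introduced the \textit{equitable neighbour-sum-distinguishing index} of a nice graph, which is the least $k$ for which it has an equitable strong $k$-labelling. The equitable 1-2-3 conjecture, studied by Bensmail, Fioravantes, Mc Inerney and Nisse \cite{BFMN}, says that this index is at most $3$ except for $K_4$. However, no bound independent of the graph appears to have been known. An equitable strong $m$-labelling is the same thing as a local antimagic labelling in the sense of \cite{APBS,BSSL}. Haslegrave \cite{Has} proved that every nice graph has one, which bounds the index by $m$.

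We prove the conjecture of Bennett et al., and we do so with equitable labellings: every nice hypergraph has an equitable strong $k$-labelling for every $k\geq(6000r^3)^{15}$. Taking $r=2$ bounds the equitable index by an absolute constant, and taking $k=m$ extends the local antimagic theorem to all large hypergraphs with edges of bounded size. The constant for graphs is very large, and we do not prove the equitable 1-2-3 conjecture itself. When equitability is not required, a part of our argument shows that $4r^2(r-1)+1$ labels suffice, which is within a factor $O(r)$ of the truth.

Our starting point is the method of \cite{Has}. There the labels are assigned by a random permutation, and the chance that two given neighbours have equal sums is bounded by working modulo $m$ and by applying a further random shift or transposition. A union bound then finishes the proof. With a bounded number of labels a union bound is hopeless, so we use the same ideas for a weaker purpose. A random permutation separates most pairs of neighbours modulo $s=\floor{k/2}$, and by means of random transpositions we arrange that very few unseparated pairs depend on any one edge. We are then still free to exchange labels which are congruent modulo $s$, since this changes neither the residues nor the frequencies. We choose these exchanges by solving a real relaxation with Bang's lemma \cite{Bang} and rounding the solution in the manner of Beck and Fiala \cite{BF}.

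Other parts of the proof also have precedents. Residues were used to dispose of most pairs of neighbours in \cite{ADMRT}. Passing from an average bound to a bound at every point by minimising a potential goes back to Lov\'asz \cite{Lov}. Yehuda and Yehudayoff \cite{YY} used Bang's lemma followed by rounding to find vertices of the cube avoiding given hyperplanes.

\section{Real labellings and rounding}
Throughout, $r\geq2$ and $H$ is a finite nice hypergraph with edge set $E$, whose edges have size at most $r$. Repeated edges are allowed. Let $E_v$ be the set of edges containing $v$, and $d(v)=\abs{E_v}$.

A \textit{pair} always means a pair $p=\{u,v\}$ of neighbours. We name its vertices so that $A_p:=E_u\setminus E_v$ is at least as large as $B_p:=E_v\setminus E_u$, and put
\[E_p=A_p\cup B_p\,,\qquad\delta_p=\abs{E_p}\,,\qquad L_p=\mathbf 1_{A_p}-\mathbf 1_{B_p}\in\R^E\,.\]
Then $\delta_p\geq1$, and a labelling $f$ has $S_u-S_v=\ip{L_p}{f}$. We say that $f$ \textit{separates} $p$ if this is not zero.

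We need three preparatory lemmas. The first says that if each pair is shared out equally among the edges which affect it, then no edge receives much.

\begin{lem}\label{load}For every edge $e$ we have $\sum_{p:\,e\in E_p}1/\delta_p\leq r(r-1)$.\end{lem}
\begin{proof}Each pair in the sum has exactly one vertex in $e$. Fix $u\in e$ and write $d=d(u)$. For a neighbour $v\notin e$ of $u$, let $c_v=\abs{E_u\cap E_v}$. Since $1\leq c_v\leq d-1$, we have $\delta_{\{u,v\}}\geq d-c_v\geq(d-1)/c_v$. Each of the $d-1$ other edges at $u$ contains at most $r-1$ further vertices, so $\sum_vc_v\leq(r-1)(d-1)$. Hence the pairs containing $u$ contribute at most $r-1$, and there are at most $r$ choices of $u$.\end{proof}

The other two lemmas are forms of results from \cite{Bang} and \cite{BF} respectively. We include the short proofs.

\begin{lem}\label{bang}Let $u_1,\ldots,u_N\in\R^n$ be nonzero, let $c_1,\ldots,c_N\in\R$, and let $M>0$. There is some $z\in\R^n$ such that $\abs{\ip{u_i}{z}+c_i}\geq M$ for every $i$, and
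\[\abs{z_j}\leq M\sum_{i=1}^N\frac{\abs{u_i(j)}}{\norm{u_i}^2}\qquad\text{for every }j\in[n]\,.\]\end{lem}
\begin{proof}Put $v_i=Mu_i/\norm{u_i}^2$ and $b_i=Mc_i/\norm{u_i}^2$. Choose signs $\epsilon_i$ to maximise $\norm{z}^2+2\sum_i\epsilon_ib_i$, where $z=\sum_i\epsilon_iv_i$. The bound on $\abs{z_j}$ is immediate. Changing the sign $\epsilon_i$ does not increase the quantity maximised, so $\epsilon_i(\ip{v_i}{z}+b_i)\geq\norm{v_i}^2$. Multiplying by $\norm{u_i}^2/M$ gives $\epsilon_i(\ip{u_i}{z}+c_i)\geq M$.\end{proof}

\begin{lem}\label{round}Let $t\geq1$ and $h>0$. Let $Q$ be a matrix with entries in $\{-1,0,1\}$ and at most $t$ nonzero entries in each of its $n$ columns. Suppose that $z_j$ lies in a closed interval $I_j$ of length at most $h$, for each $j\in[n]$. Then each $z_j$ can be replaced by an endpoint of $I_j$ in such a way that every entry of $Qz$ changes by less than $th$.\end{lem}
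\begin{proof}Call a coordinate $j$ \textit{floating} if $z_j$ is not an endpoint of $I_j$, and call a row \textit{active} if it has more than $t$ nonzero entries in floating coordinates. As long as some coordinate floats, counting these entries shows that there are fewer active rows than floating coordinates. So some nonzero vector supported on the floating coordinates is orthogonal to every active row. Move $z$ in this direction until another coordinate stops floating, and repeat.

An entry of $Qz$ does not change while its row is active. Afterwards at most $t$ of the coordinates which affect it can move, each by less than $h$ in total.\end{proof}

\section{Residues of random permutations}\label{sec:residues}
In this section we leave hypergraphs aside and work in the following setting. Let $0<\rho\leq\frac12$, and let $n\geq s\geq10^6\rho^{-6}$ be integers. Fix a list of $n$ elements of $\Z_s$ in which no element appears more than $4n/s$ times. An \textit{arrangement} is a vector $x\in\Z_s^n$ obtained by permuting this list. We are given finitely many \textit{forms}
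\[F_p(x)=c_p+\sum_{j\in T_p}\sigma_{pj}x_j\,,\qquad c_p\in\Z_s\,,\quad T_p\subseteq[n]\,,\quad\sigma_{pj}=\pm1\,,\]
with weights $w_p>0$, and we assume that
\begin{equation}\label{hyp}
1\leq\abs{T_p}\leq\rho n\ \text{ for all }p\,,\qquad\sum_{p:\,j\in T_p}w_p\leq1\ \text{ for all }j\,,\qquad\sum_{p:\,\abs{T_p}=1}w_p\leq\rho n\,.
\end{equation}
In particular $\sum_pw_p\abs{T_p}\leq n$. Our aim is an arrangement in which, for every $j$, the vanishing forms which involve $x_j$ have small total weight.

Let $\Phi(x)$ be the total weight of the forms with $F_p(x)=0$. Put $D=100\rho^{-2}$, and call a form \textit{narrow} if $2\leq\abs{T_p}\leq D$ and \textit{wide} if $\abs{T_p}>D$. Let $\mu_p(x)$ be the greatest number of times that any one residue occurs among $(x_j)_{j\in T_p}$. Write $x^{j\to a}$ for the vector obtained from $x$ by overwriting $x_j$ with $a$, and put
\[N_p(x,a)=\bigl\lvert\{j\in T_p:F_p(x^{j\to a})=0\}\bigr\rvert\,.\]

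\subsection{A random arrangement}
We first record three properties of a random permutation. The last two will ensure that every residue has plenty of places to which it can safely be moved.

\begin{lem}\label{random}There is an arrangement $y$ such that
\begin{enumerate}
\item[(a)] $\Phi(y)\leq80n/s$;
\item[(b)] $\sum_{p\text{ wide}}w_p\mu_p(y)\leq\rho n/2$;
\item[(c)] $Y_a:=\sum_{p\text{ narrow}}w_pN_p(y,a)\leq\rho n$ for every $a\in\Z_s$.
\end{enumerate}\end{lem}
\begin{proof}Permute the list uniformly at random. Given the values of at most $n/2$ entries of $y$, any other entry takes any specified value with probability at most $(4n/s)/(n/2)=8/s$. We use this fact in all three parts.

Once all but one of the entries in $T_p$ are known, only one value of the last entry makes $F_p$ vanish. So $\E\Phi(y)\leq8n/s$, and by Markov's inequality (a) fails with probability at most $1/10$.

Let $p$ be wide and $t=\abs{T_p}$. The number of $(i,j)\in T_p^2$ with $y_i=y_j$ is at least $\mu_p(y)^2$, so
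\[\E\mu_p(y)^2\leq t+\frac{8t^2}{s}\leq t^2\Bigl(\frac1D+\frac8s\Bigr)\leq\frac{\rho^2t^2}{50}\,.\]
Hence $\E\mu_p(y)\leq\rho t/7$. The sum in (b) therefore has expectation at most $\rho n/7$, and (b) fails with probability at most $2/7$.

For (c), write $Y_a$ as a sum over all $(p,j)$ with $p$ narrow and $j\in T_p$, the term being $w_p$ if $F_p(y^{j\to a})=0$ and zero otherwise. Since $T_p\setminus\{j\}$ is not empty, this event has probability at most $8/s$. If $T_p$ and $T_q$ are disjoint, the events for $(p,j)$ and $(q,i)$ hold together with probability at most $(8/s)^2$, because they involve at most $2D\leq n/2$ entries. For fixed $p$, the sum of $w_q$ over those $(q,i)$ for which $T_q$ meets $T_p$ is at most $D^2$. Consequently $\E Y_a^2\leq(8n/s)^2+8nD^2/s$. Using $n\geq s$, we get
\[\E\sum_{a\in\Z_s}Y_a^2\leq\frac{64n^2}{s}+8nD^2\leq\frac{9D^2n^2}{s}\leq\frac{9}{100}\rho^2n^2\,.\]
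So (c) fails with probability at most $9/100$. The three probabilities sum to less than $1$.\end{proof}

\subsection{Transpositions}
We now turn the average bound (a) into a bound at every position.

\begin{thm}\label{local}There is an arrangement $x$ such that, for every $j\in[n]$, the forms with $j\in T_p$ and $F_p(x)=0$ have total weight at most $8\rho$.\end{thm}
\begin{proof}Take $y$ from Lemma~\ref{random}. For an arrangement $x$ let $Z(x)=\{j:x_j\neq y_j\}$. Choose $x$ to minimise $\Phi(x)+\rho\abs{Z(x)}$, and write $Z=Z(x)$. Comparison with $y$ gives $\abs Z\leq80n/(\rho s)$, and hence $(D+2)\abs Z\leq\rho n$.

Let $C(j,a)$ be the total weight of the forms with $j\in T_p$ and $F_p(x^{j\to a})=0$. We claim that
\begin{equation}\label{room}
\sum_{j=1}^nC(j,a)=\sum_pw_pN_p(x,a)\leq4\rho n\qquad\text{for every }a\in\Z_s\,.
\end{equation}
The forms with $\abs{T_p}=1$ contribute at most $\rho n$, by \eqref{hyp}. The narrow forms with $T_p\cap Z=\emptyset$ contribute at most $Y_a\leq\rho n$. The other narrow forms have total weight at most $\abs Z$, so they contribute at most $D\abs Z$. Finally, $F_p(x^{j\to a})=0$ implies $x_j=a\pm F_p(x)$, and so
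\[N_p(x,a)\leq2\mu_p(x)\leq2\mu_p(y)+2\abs{T_p\cap Z}\,.\]
Thus the wide forms contribute at most $\rho n+2\abs Z$. Adding these bounds proves \eqref{room}.

Fix $j$, and let $\ell$ be the weight which we wish to bound. Choose $i\in[n]$ uniformly at random, and obtain $x'$ from $x$ by transposing the entries in positions $i$ and $j$. Classifying the forms which vanish at $x'$ according to which of $i$ and $j$ they involve, we see that
\[\Phi(x')\leq\Phi(x)-\ell+C(j,x_i)+C(i,x_j)+\sum_{p:\,i,j\in T_p}w_p\,.\]
Since $\abs{Z(x')}\leq\abs Z+2$, the choice of $x$ gives
\[\ell\leq C(j,x_i)+C(i,x_j)+\sum_{p:\,i,j\in T_p}w_p+2\rho\,.\]
Now take expectations. A form with $j\in T_p$ vanishes at $x^{j\to a}$ for just one value of $a$, so the first term has expectation at most $4/s$. The second has expectation at most $4\rho$, by \eqref{room}, and the third at most $\rho$, by \eqref{hyp}. Hence $\ell\leq4/s+7\rho\leq8\rho$.\end{proof}

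\section{Separating pairs of neighbours}\label{sec:pairs}
We return to the hypergraph $H$, which has $m$ edges. Put
\[\rho=\frac1{600r^3}\,,\qquad\eta=\frac{\rho}{10}=\frac1{6000r^3}\,.\]
In this section we construct an equitable strong $k$-labelling under the assumption that $m\geq k\geq\eta^{-14}$. Write $s=\floor{k/2}$ and $n=\floor{m/2}$, so that $n\geq s\geq\eta^{-6}=10^6\rho^{-6}$.

There are three types of pair. A pair $p$ is \textit{unbalanced} if $\abs{B_p}<\abs{A_p}^2/(4m)$. Any other pair is \textit{short} if $\delta_p\leq\eta m$, and \textit{long} otherwise. For short and long pairs $B_p$ is not empty, so $\delta_p\geq2$. Unbalanced pairs need no attention, most short pairs will be separated modulo $s$, and the remaining pairs will be separated by exchanging labels.

\subsection{Unbalanced pairs and long pairs}
\begin{lem}\label{unbalanced}Every equitable $k$-labelling separates every unbalanced pair. There are at most $\eta^{-5}$ long pairs, and each of them has $\abs{B_p}>\eta^2m/16$.\end{lem}
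\begin{proof}An equitable labelling uses each label at most $\lceil m/k\rceil\leq2m/k$ times. So the $i$th smallest label on $A_p$ is at least $ik/(2m)$, and the labels on $A_p$ sum to at least $k\abs{A_p}^2/(4m)$. If $p$ is unbalanced this exceeds $k\abs{B_p}$, and hence exceeds the sum of the labels on $B_p$.

If $p$ is long then $\abs{A_p}>\eta m/2$, and so $\abs{B_p}\geq\abs{A_p}^2/(4m)>\eta^2m/16$. Thus both vertices of $p$ have degree greater than $\eta^2m/16$. There are at most $16r\eta^{-2}$ such vertices, and so at most $128r^2\eta^{-4}\leq\eta^{-5}$ long pairs.\end{proof}

\subsection{Coupling the labels and the edges}
We first group the labels in twos. A \textit{token} is a set $\{\alpha,\beta\}\subseteq[k]$ with $\beta-\alpha\in\{s,2s\}$, and its \textit{residue} is the common residue of $\alpha$ and $\beta$ modulo $s$.

\begin{lem}\label{tokens}There is a list of $m$ labels, in which each element of $[k]$ appears $\floor{m/k}$ or $\lceil m/k\rceil$ times, which splits into $n$ tokens and, if $m$ is odd, one spare label. No residue belongs to more than $4n/s$ of these tokens.\end{lem}
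\begin{proof}If $k=2s$, repeat the block $1,s+1,2,s+2,\ldots,s,2s$ indefinitely. If $k=2s+1$, alternate the two blocks
\[1,s+1,2,s+2,\ldots,s,2s,2s+1\qquad\text{and}\qquad1,s+1,2s+1,2,s+2,\ldots,s,2s\,.\]
Every block is a permutation of $[k]$, and terms $2i-1$ and $2i$ of the resulting sequence always form a token. Take the first $m$ terms. A residue class contains at most three labels, each appearing at most $2m/k$ times, so it accounts for at most $3m/k\leq4n/s$ tokens.\end{proof}

Each token will be shared by two edges. These should be chosen so that their effects on a pair seldom cancel.

\begin{lem}\label{couples}The edges of $H$, apart from one edge $e_0$ if $m$ is odd, can be divided into $n$ couples $\{e_j,e_j'\}$ with the following properties.
\begin{enumerate}
\item[(i)] If $p$ is short, then no couple is contained in $A_p$ or in $B_p$.
\item[(ii)] For each $j$, the sum of $1/\delta_p$ over the short pairs with $e_j,e'_j\in E_p$ is at most $r^2\rho$.
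\item[(iii)] If $p$ is long, then $L_p(e_j)\neq L_p(e_j')$ for at least $\eta^{-6}$ values of $j$.
\end{enumerate}\end{lem}
\begin{proof}Say that two edges \textit{clash} if coupling them would violate (i) or (ii). We first show that an edge $e$ clashes with at most $m/5$ others.

Suppose that $e$ and $e'$ violate (i). Then both lie in $E_u\setminus E_v$ for some short pair, where $u$ may be either of its two vertices. Fix $u\in e$. If $d(u)\leq2\eta m$, there are at most $2\eta m$ choices of $e'$. Otherwise any such $v$ lies in more than half of the edges at $u$. Then there are fewer than $2r$ choices of $v$, each giving at most $\eta m$ choices of $e'$. Summing over $u$, at most $2r^2\eta m\leq m/10$ edges violate (i) with $e$.

By Lemma~\ref{load}, at most $r^2\eta m$ short pairs have $e\in E_p$. If we add up the quantity in (ii) over all possible partners of $e$, each of these pairs contributes less than $1$. Hence at most $r^2\eta m/(r^2\rho)=m/10$ edges violate (ii) with $e$.

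Now, for each long pair $p$ in turn, form $\eta^{-6}$ couples of previously unused edges. In each couple take one edge from $B_p$, and one edge outside $B_p$ which does not clash with it. By Lemma~\ref{unbalanced} this requires at most $2\eta^{-11}$ edges in all. The first edge can always be found, since $\abs{B_p}>\eta^{-12}/16>2\eta^{-11}$. So can the second, since $\abs{B_p}\leq m/2$ and $m/2-m/5>2\eta^{-11}$. This ensures (iii).

If $m$ is odd, set aside any unused edge as $e_0$. An even number $m'\geq9m/10$ of edges remain, and each of them may be coupled with at least $m'-1-m/5\geq m'/2$ of the others. Dirac's theorem \cite{Dir} states that a graph on $m'\geq3$ vertices with minimum degree at least $m'/2$ is Hamiltonian. Alternate edges of a Hamilton cycle supply the remaining couples.\end{proof}

\subsection{Short pairs}
Fix the tokens and the couples, and give the spare label to $e_0$ if $m$ is odd. We shall allocate one token to each couple, and then \textit{split} it by giving one of its labels to each of the two edges. However this is done, the labelling is equitable.

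Once the tokens are allocated, the residue of $\ip{L_p}{f}$ modulo $s$ does not depend on the splitting. Call a short pair \textit{settled} if this residue is nonzero, and \textit{unsettled} otherwise. Let $T_p$ be the set of $j\in[n]$ for which exactly one of $e_j,e_j'$ lies in $E_p$.

\begin{lem}\label{short}The tokens can be allocated so that, for every $j$, the sum of $1/\delta_p$ over the unsettled short pairs with $j\in T_p$ is at most $16r^2\rho$.\end{lem}
\begin{proof}Let $x_j$ be the residue of the token allocated to couple $j$, and let $p$ be short. By Lemma~\ref{couples}(i), a couple contained in $E_p$ has one edge in $A_p$ and one in $B_p$, so it contributes nothing to $\ip{L_p}{f}$ modulo $s$. Hence
\[\ip{L_p}{f}\equiv F_p(x):=c_p+\sum_{j\in T_p}\sigma_{pj}x_j\pmod s\,,\]
where $\sigma_{pj}=\pm1$ and $c_p$ is the contribution of $e_0$, if any.

We apply Theorem~\ref{local} to the forms of the short pairs with $T_p\neq\emptyset$, using the weights $w_p=1/(2r^2\delta_p)$. By Lemma~\ref{tokens}, the list of residues is as required in Section~\ref{sec:residues}. We check the three conditions in \eqref{hyp}. First, $\abs{T_p}\leq\eta m\leq\rho n$. The second condition follows from Lemma~\ref{load}, applied to $e_j$ and $e_j'$. For the third, suppose $\abs{T_p}=1$. Since $\delta_p\geq2$, the set $E_p$ contains $e_0$ or a whole couple. By Lemma~\ref{load} and Lemma~\ref{couples}(ii), such pairs have total weight at most
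\[\frac{r^2+nr^2\rho}{2r^2}\leq\rho n\,.\]
Theorem~\ref{local} now gives an allocation for which each of the sums in the statement is at most $2r^2\cdot8\rho$.\end{proof}

\subsection{The remaining pairs}
We are left with the long pairs and the unsettled short pairs, which we separate by choosing how to split the tokens.

\begin{thm}\label{large}If $m\geq k\geq(6000r^3)^{14}$, then $H$ has an equitable strong $k$-labelling.\end{thm}
\begin{proof}Allocate the tokens as in Lemma~\ref{short}, and let $\mathcal P$ consist of the long pairs and the unsettled short pairs. Every other pair is unbalanced or settled, and so is separated by every splitting.

Suppose that couple $j$ has the token $\{\alpha_j,\beta_j\}$, and put $h_j=(\beta_j-\alpha_j)/(2s)\in\{\frac12,1\}$. For $z\in\R^n$ define a real labelling $f_z$ by keeping the label of $e_0$ and setting
\[f_z(e_j)=\frac{\alpha_j+\beta_j}2+sz_j\,,\qquad f_z(e_j')=\frac{\alpha_j+\beta_j}2-sz_j\,.\]
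The splittings correspond to the vectors with $z_j=\pm h_j$ for all $j$. For each pair we have
\[\ip{L_p}{f_z}=s\bigl(\ip{\tau_p}{z}+b_p\bigr)\,,\qquad\text{where }\tau_p(j)=L_p(e_j)-L_p(e_j')\]
and $b_p$ does not depend on $z$.

If $p$ is short, then $\abs{\tau_p(j)}$ is the number of edges of couple $j$ in $E_p$, by Lemma~\ref{couples}(i). Thus $\norm{\tau_p}^2\geq\delta_p-1\geq\delta_p/2$. If $p$ is long, then $\norm{\tau_p}^2\geq\eta^{-6}$ by Lemma~\ref{couples}(iii).

Fix $j$. We bound the sum of $\abs{\tau_p(j)}/\norm{\tau_p}^2$ over $p\in\mathcal P$ in three parts. The short pairs with $\abs{\tau_p(j)}=1$ contribute at most $32r^2\rho$, by Lemma~\ref{short}. Those with $\abs{\tau_p(j)}=2$ contribute at most $4r^2\rho$, by Lemma~\ref{couples}(ii). The long pairs contribute at most $\eta^{-5}\cdot2\eta^6$, by Lemma~\ref{unbalanced}. Therefore
\[\sum_{p\in\mathcal P}\frac{\abs{\tau_p(j)}}{\norm{\tau_p}^2}\leq36r^2\rho+2\eta=\frac{3}{50r}+\frac1{3000r^3}<\frac1{16r}\,.\]
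Lemma~\ref{bang}, with $M=8r$, gives a vector $z$ such that $\abs{z_j}\leq\frac12\leq h_j$ for every $j$ and $\abs{\ip{L_p}{f_z}}\geq8rs$ for every $p\in\mathcal P$.

It remains to round $z$. Let $Q$ be the matrix with entries $Q_{vj}=\mathbf 1_{v\in e_j}-\mathbf 1_{v\in e_j'}$, so that under $f_z$ the sum $S_v$ is a constant plus $s(Qz)_v$. Each column of $Q$ has at most $2r$ nonzero entries. Apply Lemma~\ref{round} with $I_j=[-h_j,h_j]$, $t=2r$ and $h=2$. This yields a splitting in which every $S_v$ has changed by less than $4rs$. Each $\ip{L_p}{f_z}$ has then changed by less than $8rs$, so every pair in $\mathcal P$ is still separated.\end{proof}

\section{Main results}
In this section we remove the assumption $m\geq k$, and draw the conclusions described in the introduction.

\begin{thm}\label{main}Let $r\geq2$ and $k\geq(6000r^3)^{15}$. Every nice hypergraph whose edges have size at most $r$ has an equitable strong $k$-labelling.\end{thm}
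\begin{proof}Let $m$ be the number of edges, and $\eta=1/(6000r^3)$ as before. If $m\geq k$ then Theorem~\ref{large} applies. If $m<k$ then every injective labelling is equitable. When $\eta^{-14}\leq m<k$, we obtain a suitable one from Theorem~\ref{large} by using $m$ labels in place of $k$.

Suppose finally that $m<\eta^{-14}$. Label the edges one at a time with distinct labels, making sure that $\ip{L_p}{f}\neq0$ when the last edge of $E_p$ is labelled. Since $\delta_p\leq m$, Lemma~\ref{load} shows that an edge lies in at most $r^2m$ of the sets $E_p$, and each of these excludes at most one label. So at each step fewer than $(r^2+1)m\leq k$ labels are excluded.\end{proof}

This proves the conjecture of Bennett, Dudek, Frieze and Helenius. Putting $r=2$ in Theorem~\ref{main}, and $k=m$ in Theorem~\ref{large}, gives the following two results.

\begin{cor}\label{graphs}The equitable neighbour-sum-distinguishing index of graphs with no component $K_2$ is bounded by an absolute constant.\end{cor}

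\begin{cor}\label{antimagic}Every nice hypergraph with $m\geq(6000r^3)^{14}$ edges, each of size at most $r$, has a strong labelling which is a bijection onto $[m]$.\end{cor}

The random permutation and the couples are needed in order to control the frequencies of the labels. If we give up that control, the three preparatory lemmas alone yield a far smaller number of labels.

\begin{thm}\label{cubic}Let $r\geq2$. Every nice hypergraph whose edges have size at most $r$ has a strong $\bigl(4r^2(r-1)+1\bigr)$-labelling.\end{thm}
\begin{proof}Put $K=2r^2(r-1)$. Apply Lemma~\ref{bang} to the vectors $L_p$, with $c_p=(K+1)\ip{L_p}{\mathbf 1}$ and $M=2r$. By Lemma~\ref{load}, the resulting vector $z$ has $\abs{z_e}\leq K$ for every edge $e$. So the real labelling $f(e)=K+1+z_e$ takes values in $[1,2K+1]$, and satisfies $\abs{\ip{L_p}{f}}\geq2r$ for every pair. By Lemma~\ref{round}, applied to the vertex--edge incidence matrix, we can round each label up or down to an integer while changing every $S_v$ by less than $r$. All pairs remain separated.\end{proof}

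\section{Extensions and open problems}
We finish with some variants of the problem, and with what is left to do on the number of labels.

\subsection{Total labellings and small hypergraphs}
Baudon et al.\ \cite{BPPSSW} also considered total labellings, in which the vertices are labelled as well and the label of $v$ is included in $S_v$. This amounts to adding an edge $\{v\}$ for every vertex $v$, which makes any hypergraph nice. So Theorem~\ref{main} gives equitable strong total $k$-labellings of all hypergraphs with edges of size at most $r$, for the same range of $k$.

Unlike the theorem for graphs in \cite{Has}, Corollary~\ref{antimagic} needs some lower bound on $m$ in general. Take four edges, and for each nonempty set of them take a vertex lying in exactly those edges. This hypergraph is nice and $8$-uniform. Under any bijection onto $[4]$, the vertex whose edges have labels $1,2,4$ is a neighbour of the vertex whose edges have labels $3,4$, and their sums are equal. It would be interesting to know the least $r$ for which such an exception exists.

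\subsection{The number of labels}
The lower bound of \cite{BDFH} can be seen as follows. Suppose that there is a projective plane of order $r-1$, and take its incident point--line pairs as vertices. For each point, and for each line, form an edge from the $r$ vertices which involve it. Any two points lie on a common line, so a strong labelling must give different labels to the edges of all $r^2-r+1$ points. Planes exist for all prime orders, and so the number of labels required in general is at least of order $r^2$. By Theorem~\ref{cubic} it is at most of order $r^3$. We expect the lower bound to be the right one.

\begin{con}\label{quadratic}There is an absolute constant $C$ such that every nice hypergraph whose edges have size at most $r$ has a strong labelling with at most $Cr^2$ labels.\end{con}

The extra factor of $r$ in Theorem~\ref{cubic} comes entirely from rounding. A bound of $g(r)\geq1$ on the rounding error at each vertex would give $O(r^2g(r))$ labels by the same proof. However, for general incidence matrices the rounding error can be of order $\sqrt r$, so improving Lemma~\ref{round} alone cannot prove Conjecture~\ref{quadratic}.

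We have made no attempt to optimise the polynomial in Theorem~\ref{main}. Even so, our method does not seem capable of reducing the constant in Corollary~\ref{graphs} to $3$, since it needs a modulus large enough to settle all but a small proportion of the pairs before any rounding takes place.

\begin{thebibliography}{99}
\bibitem{ADMRT} L. Addario-Berry, K. Dalal, C. McDiarmid, B. A. Reed and A. Thomason. Vertex-colouring edge-weightings. \textit{Combinatorica} 27 (2007), 1--12.

\bibitem{APBS} S. Arumugam, K. Premalatha, M. Ba\v ca and A. Semani\v cov\'a-Fe\v nov\v c\'ikov\'a. Local antimagic vertex coloring of a graph. \textit{Graphs Combin.} 33 (2017), 275--285.

\bibitem{Bang} T. Bang. A solution of the ``plank problem''. \textit{Proc. Amer. Math. Soc.} 2 (1951), 990--993.

\bibitem{BPPSSW} O. Baudon, M. Pil\'sniak, J. Przyby\l o, M. Senhaji, \'E. Sopena and M. Wo\'zniak. Equitable neighbour-sum-distinguishing edge and total colourings. \textit{Discrete Appl. Math.} 222 (2017), 40--53.

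\bibitem{BF} J. Beck and T. Fiala. ``Integer-making'' theorems. \textit{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{BDFH} P. Bennett, A. Dudek, A. Frieze and L. Helenius. Weak and strong versions of the 1-2-3 conjecture for uniform hypergraphs. \textit{Electron. J. Combin.} 23(2) (2016).

\bibitem{BFMN} J. Bensmail, F. Fioravantes, F. Mc Inerney and N. Nisse. Further results on an equitable 1-2-3 Conjecture. \textit{Discrete Appl. Math.} 297 (2021), 1--20.

\bibitem{BSSL} J. Bensmail, M. Senhaji and K. Szabo Lyngsie. On a combination of the 1-2-3 conjecture and the antimagic labelling conjecture. \textit{Discrete Math. Theor. Comput. Sci.} 19(1) (2017).

\bibitem{Dir} G. A. Dirac. Some theorems on abstract graphs. \textit{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{Has} J. Haslegrave. Proof of a local antimagic conjecture. \textit{Discrete Math. Theor. Comput. Sci.} 20(1) (2018), \#18.

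\bibitem{KKP10} M. Kalkowski, M. Karo\'nski and F. Pfender. Vertex-coloring edge-weightings: towards the 1-2-3-conjecture. \textit{J. Combin. Theory Ser. B} 100 (2010), 347--349.

\bibitem{KKP17} M. Kalkowski, M. Karo\'nski and F. Pfender. The 1-2-3-conjecture for hypergraphs. \textit{J. Graph Theory} 85 (2017), 706--715.

\bibitem{KLT} M. Karo\'nski, T. \L uczak and A. Thomason. Edge weights and vertex colours. \textit{J. Combin. Theory Ser. B} 91 (2004), 151--157.

\bibitem{Keu} R. Keusch. A solution to the 1-2-3 conjecture. \textit{J. Combin. Theory Ser. B} 166 (2024), 183--202.

\bibitem{Lov} L. Lov\'asz. On decomposition of graphs. \textit{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{YY} G. Yehuda and A. Yehudayoff. A lower bound for essential covers of the cube. \textit{Combinatorica} 44 (2024).
\end{thebibliography}

\end{document}
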